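\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\Slash}[1]{#1\mkern-8.5mu/}
\newcommand{\vev}[1]{\left\langle #1\right\rangle}
\newcommand{\halft}{{\textstyle\frac12}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}

\title{The Quark in a Gluon Condensate for Any Number of Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A condensate term $\propto\delta^4(p)$ in the gluon propagator dresses the
massless quark with $(2n-1)!!$ diagrams at order $n$. Their sum has been known
for a number of colors $N\to\infty$ and in the abelian theory. We obtain it for
every $N$, with all non-planar diagrams included. Its Borel transform is a
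rational function given by a single hypergeometric polynomial. We also derive a
finite $N$ Dyson-Schwinger equation, and the exact quark-gluon vertex at zero
gluon momentum.

The planar propagator has no pole, but at every finite $N$ the Borel sum has
both a simple and a double pole at $p^2=0$. For $SU(3)$ the residue of the simple
pole is $119/128$. If the dressing is defined instead as a euclidean integral
over constant fields, the propagator is an entire function for all $N\geq3$. The
two definitions agree up to terms which are exponentially small at large
spacelike momentum.
\end{abstract}

\section{Introduction}

In this paper we sum, for an arbitrary number of colors $N$, the corrections to
the massless quark propagator that are generated by the second term of the gluon
propagator
\begin{equation}\label{gprop}
iD^{\mu\nu}_{ab}(p)=-\delta_{ab}\,g^{\mu\nu}\left[\frac{i}{p^2+i\eps}
+\lambda_g^2\,(2\pi)^4\delta^4(p)\right].
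\end{equation}
The diagrams are those in which every gluon line is such a condensate line, with
both ends on the quark. As in the work of Hoyer and Peign\'e \cite{hp1,hp2},
ordinary loops and interactions among the condensate lines are left out. With
$\mu_g^2=g^2N\lambda_g^2$ the dressed propagator is a series
\begin{equation}\label{series}
S(p)=\frac{\Slash{p}}{p^2}\sum_{n=0}^\infty c_n
\left(\frac{\mu_g^2}{Np^2}\right)^n ,
\end{equation}
where $c_n$ receives contributions from $(2n-1)!!$ diagrams. For $N\to\infty$
the planar ones dominate and give \cite{hp1}
\begin{equation}\label{planar}
S_\infty(p)=\frac{\Slash{p}}{2\mu_g^2}
\left(1-\sqrt{1-\frac{4\mu_g^2}{p^2}}\right).
\end{equation}
This function has no pole at $p^2=0$, from which it was concluded in \cite{hp1}
that the quark is absent from the asymptotic states. The extension to finite $N$
was left there as an open problem.

We find that for the gauge group $SU(N)$, and for every $N$,
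\begin{equation}\label{main}
B(u)\equiv\sum_{n=0}^\infty c_n\frac{(-u)^n}{n!}
=(1-\kappa_-u)\;{}_2F_1\!\left(1-N,\frac12;\,2;\,
1-\left(\frac{1-\kappa_-u}{1+\kappa_+u}\right)^{2}\right),
\end{equation}
where $\kappa_\pm=1\pm1/N$. The hypergeometric function is a polynomial of degree
$N-1$. For $U(N)$ the same formula holds with $\kappa_\pm=1$.

It follows that for $N\geq2$ the series \eq{series} diverges, but is Borel
summable at spacelike momenta. The sum tends to \eq{planar} as $N\to\infty$. At any finite
$N$, however, it has a simple and a double pole at $p^2=0$, and the planar
approximation fails for $|p^2|\lesssim\mu_g^2/N$. The poles are present in any
sum of the diagrams which has a spectral representation with an exponentially
decreasing weight. They are absent from the euclidean average over constant
gauge fields, which we show to be an entire function for $N\geq3$.

Our result may be compared with earlier work on the same interaction. The
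$\delta^4(p)$ gluon propagator was introduced in the rainbow approximation by
Munczek and Nemirovsky \cite{mn}. Infinite subclasses of vertex corrections were
summed in \cite{bdrt,bhkrt,mtt1}. All diagrams, crossed ones included, have been
summed in a scalar model \cite{detmold} and in the abelian theory \cite{dhjp}.
The authors of \cite{dhjp} found the double pole in the abelian case, as well as
a second solution given by a euclidean average. For non-abelian groups the
average has been done at finite $N$ when the components of the background commute
\cite{dietrich}. For the full $SU(3)$ problem the most complete calculation we
know is that of Matevosyan, Thomas and Tandy \cite{mtt2}. They evaluated the
quark-gluon vertex of a light massive quark with up to six gluon lines (38232
diagrams at that order) and saw no sign of convergence. Here this set of
diagrams is summed to all orders in the massless, chirally symmetric case.

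Eq.~\eq{main} is a four-matrix analogue of the Harer-Zagier formula \cite{hz} for
the moments of one gaussian matrix. We derive it with the supersymmetry method
\cite{efetov}, which was applied to the one-matrix formula in \cite{gurau}. The
method trades the size of the matrices for an exponent, as in the dualities
reviewed in \cite{forrester}. In the present case it leads to a closed formula
because, in four dimensions, the Fierz transform of a product of two left-handed
currents is again such a product.

In section 2 we calculate the dressed propagator for $U(N)$ and derive its
Dyson-Schwinger (DS) equation. In section 3 we pass to $SU(N)$ and study the
singularities of the propagator, the quark-gluon vertex and the euclidean
average. Section 4 lists the questions that remain. The longer derivations are
given in four appendices.

\section{Gluon condensate: $U(N)$ color}

\subsection{The dressed quark propagator}

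Each diagram is a rational function of $p$, so we may use the euclidean metric.
We choose units in which $\mu_g^2=N$. The squared euclidean momentum is then
\begin{equation}\label{tdef}
t=-\frac{Np_M^2}{\mu_g^2},
\end{equation}
where $p_M$ is the Minkowski momentum of section 1. A condensate line is a Wick
contraction of a constant hermitian field $A_\mu=gA^a_\mu T^a$ \cite{hp2}. For
$U(N)$,
\begin{equation}\label{AA}
\vev{(A_\mu)_{ij}(A_\nu)_{kl}}=\halft\,\delta_{\mu\nu}\,\delta_{il}\,\delta_{jk}.
\end{equation}
Except in section 3.4 and Appendix D, brackets denote the sum of Wick
contractions, taken order by order in the field.

The massless Dirac operator consists of two Weyl blocks which are exchanged by
parity, and it is enough to consider one of them. Let
$\sigma_\mu=(i\vec\sigma,1)$ and $\bar\sigma_\mu=\sigma_\mu^\dagger$. We write
$\hat p=p_\mu\sigma_\mu$ and $\bar p=p_\mu\bar\sigma_\mu$, so that
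$\det\hat p=p^2$. The Fierz identity
$(\sigma_\mu)_{ab}(\sigma_\mu)_{cd}=2\eps_{ac}\eps_{bd}$ shows that the
$2N\times2N$ matrix $Q=\sigma_\mu\otimes A_\mu$ has the contraction
\begin{equation}\label{QQ}
\vev{Q_{ai,bj}\,Q_{ck,dl}}=\eps_{ac}\,\eps_{bd}\,\delta_{il}\,\delta_{jk}.
\end{equation}
By rotation and color invariance,
\begin{equation}\label{adef}
\vev{(\hat p+Q)^{-1}}=a(t)\,\bar p\,,\qquad
a(t)=\sum_{n=0}^\infty\frac{(-1)^nc_n}{t^{n+1}}\,.
\end{equation}
In Minkowski space $S(p)=-(N/\mu_g^2)\,a(t)\,\Slash{p}$. The Borel transform of
$a$, obtained by the replacement $n!/t^{n+1}\to u^n$, is the function $B(u)$ of
\eq{main}. We mark the $U(N)$ quantities with an index $U$.

The propagator is a derivative of a ratio of determinants,
\begin{equation}\label{Rdef}
R(p,q)=\vev{\frac{\det(\hat q+Q)}{\det(\hat p+Q)}},\qquad
\left.\frac{\partial R}{\partial q_\mu}\right|_{q=p}=2N\,a_U(t)\,p_\mu\,.
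\end{equation}
This ratio can be calculated exactly. Let $\Delta=\frac14\partial_\mu\partial_\mu$,
which acts on a function of $t$ as $t\partial_t^2+2\partial_t$, and define
\begin{equation}\label{PW}
P_k(t)=e^{\Delta}\,t^k\,,\qquad W_l(t)=e^{-\Delta}\,t^{-l}\,.
\end{equation}
The $P_k$ are Laguerre polynomials and the $W_l$ are series in $1/t$. We show in
Appendix A that
\begin{align}
R(p,q)&=P_NW_N-N^2(N^2-1)\,P_{N-2}W_{N+2}+2\,p\cdot q\;\Omega\,,\nonumber\\
\Omega&=\frac1N\,P_N'W_N'-N\,P_{N-1}'W_{N+1}'\,,\label{R}
\end{align}
where each $P$ is evaluated at $q^2$ and each $W$ at $p^2$. The second term of
$R$ is absent for $N=1$.

Since $\Delta P_k=k(k+1)P_{k-1}$ we have $tP_k''=k(k+1)P_{k-1}-2P_k'$.
Differentiating \eq{R} therefore gives, with all functions evaluated at $t$,
\begin{align}
N a_U={}&P_N'W_N+2(N+1)P_{N-1}W_N'-2N^2(N-1)P_{N-2}W_{N+1}'\nonumber\\
&-N^2(N^2-1)P_{N-2}'W_{N+2}-3\,\Omega\,.\label{abil}
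\end{align}
The Borel transforms of these terms combine into a single residue, which is
evaluated in Appendix B. The result is
\begin{equation}\label{BU}
B_U(u)=(1-u)\,f\!\left(\frac{4u}{(1+u)^2}\right).
\end{equation}
Here $f$ is the polynomial
\begin{align}
f(\zeta)&=\sum_{k=0}^{N-1}\binom{N-1}{k}C_k\left(-\frac\zeta4\right)^k
={}_2F_1\left(1-N,\halft;2;\zeta\right)\nonumber\\
&=\frac2\pi\int_{-1}^1dx\,\sqrt{1-x^2}\;(1-\zeta x^2)^{N-1},\label{f}
\end{align}
and $C_k=\binom{2k}{k}/(k+1)$ are the Catalan numbers. For $N=1$ we get $B_U=1-u$,
so that the series stops after the first correction, as was found in
\cite{dhjp}.

\subsection{Dyson-Schwinger equation}

In Appendix B we also show that \eq{BU} implies the recursion
\begin{equation}\label{rec}
(n+2)\,c^U_{n+1}=(2n+1)\left[2N\,c^U_n+\frac{n(n-2)(n-3)}{2n-3}\,c^U_{n-1}\right],
\qquad c_0^U=1\,.
\end{equation}
The first coefficients are
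\begin{equation}
c_1^U=N,\qquad c_2^U=2(N^2-1),\qquad c_3^U=5N(N^2-1),\qquad c_4^U=14N^2(N^2-1).
\end{equation}
Let $\vartheta=t\,d/dt$ and $H(t)=\sum_n(-1)^nc_n^U\,t^{-n}/(2n-1)$, so that
$t\,a_U=-(2\vartheta+1)H$. Multiplying \eq{rec} by $(-t)^{-n}/(2n+1)$ and summing
over $n\geq0$ we obtain
\begin{equation}\label{DS}
\left[\,t\,(\vartheta-1)+2N(2\vartheta+1)
-\frac1t\,(\vartheta^2-1)(\vartheta+2)\right]H=t\,.
\end{equation}
This linear equation takes the place, at finite $N$, of the quadratic DS equation
of \cite{hp1}. Its iteration generates the sum of all diagrams, planar or not.
At fixed physical momentum $t$ is of order $N$, and the last term in the bracket
is of relative order $1/N^2$. If it is dropped the recursion gives
$c_n=C_nN^n$, which is the expansion of \eq{planar}.

\section{Gluon condensate: $SU(N)$ color}

\subsection{The dressed quark propagator}

A $U(N)$ field is the sum of an $SU(N)$ field and an independent multiple of the
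unit matrix, whose components have variance $1/2N$. The latter merely shifts
$p$, and averaging over it amounts to applying $e^{\Delta/N}$. Hence, for any
function of $p+A$,
\begin{equation}\label{heat}
\vev{\cdots}_{SU(N)}=e^{-\Delta/N}\vev{\cdots}_{U(N)}.
\end{equation}
Now $\Delta\,[p_\mu\,n!/t^{n+1}]=(n-1)\,p_\mu\,(n+1)!/t^{n+2}$. Thus $\Delta$ acts
on the Borel transform as $u^2\partial_u-u$, and $e^{s\Delta}$ takes $B(u)$ into
$(1-su)B\big(u/(1-su)\big)$. With $s=-1/N$,
\begin{equation}\label{BSU}
B(u)=(1-\kappa_-u)\,f(\zeta)\,,\qquad
\zeta=\frac{4u(1+u/N)}{(1+\kappa_+u)^2}
=1-\left(\frac{1-\kappa_-u}{1+\kappa_+u}\right)^2 ,
\end{equation}
which is the result \eq{main}.

Its expansion gives $c_1=N-1/N$, $c_2=2Nc_1$ and $c_3=(5N^2+6)\,c_1$, and these
values can be checked directly. At third order, for instance, there are $5$,
$6$, $3$ and $1$ diagrams with $0$, $1$, $2$ and $3$ crossings. Their Dirac
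factors, relative to that of a planar diagram, are $1$, $-2$, $1$ and $4$. Their
color factors are $c_1^3$, $-c_1^2/N$, $c_1/N^2$ and $c_1(1+1/N^2)$. The sum is
indeed $(5N^2+6)\,c_1$.

For $N\geq2$, which we assume from now on, $B(u)$ is a rational function with a
single pole, of order $2N-2$, at $u=-1/\kappa_+$. The coefficients therefore grow
like
\begin{equation}
c_n\ \sim\ {\rm const}\times n!\;\kappa_+^n\,n^{2N-3},
\end{equation}
and the series \eq{series} diverges for all $p^2$. For $u\geq0$, on the other
hand, we have $0\leq\zeta\leq1$, so that $0<f\leq1$ and $|B(u)|\leq1+u$. The
Borel sum
\begin{equation}\label{borel}
a(t)=\int_0^\infty du\;e^{-tu}\,B(u)
\end{equation}
thus converges for $\re t>0$. In the following $a(t)$ denotes this function.

The planar result is recovered by setting $u=v/N$. Then
$B\to\frac2\pi\int dx\sqrt{1-x^2}\,e^{-4vx^2}$, and dominated convergence gives,
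at fixed spacelike Minkowski momentum,
\begin{equation}
\lim_{N\to\infty}S(p)=\frac2\pi\int_{-1}^1dx\,\sqrt{1-x^2}\;
\frac{\Slash{p}}{p^2-4\mu_g^2x^2}=S_\infty(p)\,.
\end{equation}

\subsection{Singularities of the dressed propagator}

We decompose \eq{BSU} into partial fractions,
\begin{equation}\label{pf}
B(u)=-Z_2\,u+Z_1+\sum_{j=1}^{2N-2}\frac{r_j}{(1+\kappa_+u)^j}\,.
\end{equation}
Each fraction is a Laplace transform,
$(1+\kappa_+u)^{-j}=\int_0^\infty d\ell\,e^{-\ell(1+\kappa_+u)}\ell^{j-1}/(j-1)!$.
Inserting this in \eq{borel} and returning to Minkowski space we find
\begin{equation}\label{spectral}
S(p)=\Slash{p}\left[\frac{Z_2\,\mu_g^2}{N\,p^4}+\frac{Z_1}{p^2}
+\int_0^\infty d\ell\;\frac{e^{-\ell}\,\rho(\ell)}{p^2-\kappa_+\ell\,\mu_g^2/N}\right],
\qquad\rho(\ell)=\sum_{j=1}^{2N-2}\frac{r_j\,\ell^{j-1}}{(j-1)!}\,.
\end{equation}
This continues $S$ to the whole $p^2$ plane, cut along the timelike axis. The
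integral is at most logarithmic at $p^2=0$ and cannot cancel the poles.

For $u\to\infty$ we have $\zeta=\zeta_0+4\kappa_-/(\kappa_+^3u)+O(u^{-2})$ with
$\zeta_0=4N/(N+1)^2$. Hence
\begin{equation}\label{Z}
Z_2=\kappa_-f(\zeta_0)\,,\qquad
Z_1=f(\zeta_0)-\frac{4\kappa_-^2}{\kappa_+^3}\,f'(\zeta_0)\,.
\end{equation}
The integral in \eq{f} shows that $f>0$ and $f'<0$ on $[0,1]$. \emph{Both $Z_1$
and $Z_2$ are therefore strictly positive for every $N\geq2$.} After a Fourier
transform in $p^0$ at fixed $\vec p\neq0$, the simple pole and the cut give bounded contributions, while
the double pole grows linearly with time. The decay of the planar propagator at
large times \cite{hp1} does not hold for the Borel sum at finite $N$.

For three colors $f(\zeta)=1-\zeta/2+\zeta^2/8$, and with $w=1+4u/3$,
\begin{equation}
B(u)=\frac1{256}\left(327-89w-\frac{306}{w}+\frac{486}{w^2}-\frac{405}{w^3}
+\frac{243}{w^4}\right).
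\end{equation}
The dressed $SU(3)$ propagator is thus
\begin{equation}\label{su3}
S(p)=\Slash{p}\left[\frac{89}{576}\,\frac{\mu_g^2}{p^4}+\frac{119}{128}\,\frac1{p^2}
+\frac9{512}\int_0^\infty d\ell\;e^{-\ell}\,
\frac{9\ell^3-45\ell^2+108\ell-68}{p^2-4\ell\mu_g^2/9}\right].
\end{equation}
Note that the weight of the cut is negative near threshold.

The poles are not an accident of Borel summation. Suppose that a function with
the asymptotic expansion \eq{adef} can be written as
$\int d\lambda\,\varrho(\lambda)/(t+\lambda)$. We allow $\varrho$ to be any finite sum of
derivatives of complex measures on $[0,\infty)$, provided that $e^{\delta\lambda}$ is
integrable with respect to these measures for some $\delta>0$. Then
$\int d\lambda\,\varrho(\lambda)e^{-u\lambda}$ is analytic for $\re u>-\delta$
and has the same Taylor coefficients as $B(u)$. It is thus equal to $B(u)$, and
the function coincides with \eq{borel}.

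To see where the planar approximation breaks down, we let $N\to\infty$ at fixed
$t>0$. According to \eq{f}, $\sqrt{N-1}\,f(\zeta)$ is bounded by
$2/\sqrt{\pi\zeta}$ and converges to it. Dominated convergence in \eq{borel} gives
\begin{equation}\label{scaling}
\lim_{N\to\infty}\sqrt N\,a(t)=\int_0^\infty du\;e^{-tu}\,\frac{1-u^2}{\sqrt{\pi u}}
=\frac1{\sqrt t}\left(1-\frac3{4t^2}\right).
\end{equation}
The first term is the $1/\sqrt{-p^2}$ singularity of \eq{planar}. The second is
the non-planar correction, which is equally important for $|p^2|\sim\mu_g^2/N$.

\subsection{Dressed quark-gluon vertex}

Let $G=(\hat p+Q)^{-1}$. The vertex for the absorption of a gluon of zero
momentum is defined by
\begin{equation}\label{Vdef}
\vev{G\,\sigma_\mu T^a\,G}=T^a\,V_\mu(p)\,,\qquad
\Gamma_\mu=\vev{G}^{-1}V_\mu\vev{G}^{-1}.
\end{equation}
It contains all diagrams made of condensate lines, including the crossed ones of
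\cite{mtt2}. In a non-abelian theory it cannot be obtained by differentiating
the inverse propagator. Nevertheless, \eq{R} contains enough information to fix
it. In Appendix C we find, in Dirac notation,
\begin{equation}\label{vertex}
\Gamma^\mu(p)=\frac{1}{t\,a^2}\left[\frac{1-ta}{c_1}\,\gamma^\mu
+\frac{t\,a'+1/t-c_1/t^2}{N^2-1}
\left(\gamma^\mu+\frac{2p^\mu\Slash{p}}{p^2}\right)\right].
\end{equation}
This holds to all orders. Since $V_\mu$ is linear in $a$ and $a'$, its Borel sum
is obtained by inserting \eq{borel}. At large $t$,
\begin{equation}
\Gamma^\mu=\gamma^\mu+\frac1{Nt}\left(\frac{2p^\mu\Slash{p}}{p^2}-\gamma^\mu\right)
+O(t^{-2})\,,
\end{equation}
in agreement with the one-loop diagram. For $N\to\infty$ at fixed $t/N$ the second
term of \eq{vertex} vanishes. The condition $\Gamma^\mu=\gamma^\mu$ then reads
$1-ta=Nta^2$, which is the planar DS equation.

\subsection{The euclidean average}

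The gaussian weight of $A_\mu$ is positive in euclidean space. The dressing may
therefore also be defined by an actual integral over the field \cite{hp2,dhjp},
\begin{equation}\label{aE}
a_E(t)\,\bar p=\frac{\int dA\;e^{-\tr A_\mu A_\mu}\,(\hat p+Q)^{-1}}
{\int dA\;e^{-\tr A_\mu A_\mu}}\,,
\end{equation}
where the $A_\mu$ are traceless hermitian matrices. We prove in Appendix D that
for $N\geq3$ this integral converges absolutely and that \emph{$a_E$ is an entire
function of $t$}. Moreover,
\begin{equation}\label{expsmall}
|a_E(t)-a(t)|\leq C\,e^{-ct}\qquad(t\geq1)\,,
\end{equation}
with positive constants $C,c$ which depend on $N$. The same is true for $U(N)$
with any $N$. In the abelian case $a_E$ is obtained by cutting off the integral
\eq{borel} at $u=1$ \cite{dhjp}.

The diagrams thus have two natural sums at $N=3$. One of them, Eq.~\eq{su3}, has
a spectral representation and contains a quark pole. The other has neither poles
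nor cuts, and consequently no spectral representation. The removal of the quark
pole at finite $N$ is due to terms which are invisible at every order in
$\mu_g^2$.

\section{Outlook}

We have treated a massless quark and the chirally symmetric propagator. A quark
mass couples the two Weyl blocks. The Fierz transformation of Appendix A then
produces scalar as well as vector fields, and we have not found a closed formula
in that case. It would be needed in order to follow the chiral symmetry breaking
solution of \cite{mn,hp1} to finite $N$.

For the euclidean average we have established analyticity and the estimate
\eq{expsmall}, but no explicit expression. Our proof does not cover $SU(2)$,
where the lower bound \eq{variance} vanishes. The diagrams alone cannot decide
between $a$ and $a_E$, so that this choice must be part of the definition of the
condensate state.

The quark-photon vertex at non-zero photon momentum involves two different quark
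momenta. In our method it requires two fermionic and two bosonic flavors instead
of one of each. This vertex, the photon self-energy, the gluon propagator and
the quark condensate of \cite{hp1} remain to be studied at finite $N$.

\bigskip\bigskip
\centerline{APPENDIX}
\appendix

\section{The ratio of determinants $R(p,q)$}

Here we derive \eq{R}. All gaussian integrals are expanded around $Q=0$, so that
each step is an identity between finite sums of Wick contractions at every order.
With anticommuting $\psi_{ai}$ and commuting $\phi_{ai}$,
\begin{equation}
\frac{\det(\hat q+Q)}{\det(\hat p+Q)}=\int d\bar\psi\,d\psi\,d\bar\phi\,d\phi\;
\exp\left[-\bar\psi(\hat q+Q)\psi-\bar\phi(\hat p+Q)\phi\right].
\end{equation}
We introduce the color singlet $2\times2$ matrices
\begin{equation}
F_{ab}=\bar\psi_{ai}\psi_{bi}\,,\quad \tilde F_{ab}=\bar\phi_{ai}\phi_{bi}\,,\quad
\Theta_{ab}=\bar\psi_{ai}\phi_{bi}\,,\quad\tilde\Theta_{ab}=\bar\phi_{ai}\psi_{bi}\,.
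\end{equation}
The contraction \eq{QQ} regroups the fields into these singlets. For example,
$\langle(\bar\psi Q\psi)^2\rangle=-\eps_{ac}\eps_{bd}F_{ad}F_{cb}=2\det F$.
Altogether,
\begin{equation}
\vev{e^{-\bar\psi Q\psi-\bar\phi Q\phi}}
=\exp\left[\det F-\det\tilde F-\eps_{ac}\eps_{bd}\,\Theta_{ab}\tilde\Theta_{cd}\right].
\end{equation}
The same expression results from averaging
$\exp(-\bar\psi Y\psi-\bar\phi X\phi-\bar\psi\chi\phi-\bar\phi\tilde\chi\psi)$ over
colorless $2\times2$ matrices, of which $X,Y$ are commuting and $\chi,\tilde\chi$
anticommuting, with
\begin{equation}\label{dual}
\vev{Y_{ab}Y_{cd}}=-\vev{X_{ab}X_{cd}}=-\vev{\chi_{ab}\tilde\chi_{cd}}
=\eps_{ac}\eps_{bd}\,.
\end{equation}
The $N$ colors are now decoupled. Let $\hat x=\hat p+X$ and $\hat y=\hat q+Y$.
Integrating over $\phi$ and then over $\psi$, each color gives a factor
$\det(\hat y-\chi\hat x^{-1}\tilde\chi)/\det\hat x$. Hence
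\begin{equation}\label{RK}
R=\vev{\left(\frac{y^2}{x^2}\right)^{N}K}_{X,Y},\qquad
K=\vev{\det(1-\xi\eta)^N}_{\chi,\tilde\chi},
\end{equation}
where $\xi=\hat y^{-1}\chi$ and $\eta=\hat x^{-1}\tilde\chi$.

Since $\hat x\,\eps\,\hat x^T=x^2\eps$, the contraction of these matrices is
$\vev{\xi_{ab}\eta_{cd}}=-(\Lambda\eps)_{ac}\eps_{bd}$ with
\begin{equation}\label{Lambda}
\Lambda=\frac{\hat y^{-1}\hat x}{x^2}\,,\qquad
\tr\Lambda=\frac{2\,x\cdot y}{x^2y^2}\,,\qquad\det\Lambda=\frac1{x^2y^2}\,.
\end{equation}
Conjugating $\xi$ and $\eta$ by a matrix of unit determinant conjugates $\Lambda$.
Thus $K$ is an invariant polynomial in $\Lambda$, and we may take
$\Lambda={\rm diag}(\lambda_1,\lambda_2)$. The non-vanishing contractions are then
\begin{equation}
\vev{\xi_{12}\eta_{21}}=-\vev{\xi_{11}\eta_{22}}=\lambda_1\,,\qquad
\vev{\xi_{21}\eta_{12}}=-\vev{\xi_{22}\eta_{11}}=\lambda_2\,.
\end{equation}
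Define the commuting elements
\begin{gather}
m_1=\xi_{11}\eta_{11}\,,\quad m_2=\xi_{22}\eta_{22}\,,\quad
n_1=\xi_{12}\eta_{21}\,,\quad n_2=\xi_{21}\eta_{12}\,,\nonumber\\
e_1=\xi_{11}\eta_{12}\xi_{22}\eta_{21}\,,\qquad
e_2=\xi_{12}\eta_{22}\xi_{21}\eta_{11}\,,
\end{gather}
all of which square to zero. We have $\det(1-\xi\eta)=1-T+D$, where
\begin{equation}
T=m_1+m_2+n_1+n_2\,,\qquad D=m_1m_2+n_1n_2+2m_1n_2+2m_2n_1-e_1-e_2\,.
\end{equation}
The $e_i$ have zero average and annihilate each $m_j$ and $n_j$, while
$e_1e_2=m_1m_2n_1n_2$. The averages of monomials factorize into
$\vev{n_i}=\lambda_i$ and $\vev{m_1m_2}=-\lambda_1\lambda_2$, and vanish if only
one of $m_1,m_2$ is present. It follows that
\begin{gather}
\vev T=\tr\Lambda\,,\qquad\vev{T^2}=\vev D=0\,,\qquad
\tfrac16\vev{T^3}=\tfrac13\vev{TD}=-\tr\Lambda\,\det\Lambda\,,\nonumber\\
\tfrac1{24}\vev{T^4}=\tfrac1{12}\vev{T^2D}=\tfrac1{12}\vev{D^2}=-(\det\Lambda)^2 .
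\end{gather}
Higher products vanish identically. In the expansion of $(1-T+D)^N$ the
coefficient of $\tr\Lambda\det\Lambda$ is thus $N(N-1)[(N-2)+3]$, and that of
$-(\det\Lambda)^2$ is $N(N-1)[(N-2)(N-3)+6(N-2)+6]$. This gives
\begin{equation}\label{K}
K=1-N\tr\Lambda+N(N^2-1)\tr\Lambda\,\det\Lambda-N^2(N^2-1)(\det\Lambda)^2 .
\end{equation}

By \eq{dual}, the averages over $Y$ and $X$ are the operators $e^{\Delta}$ acting
on $q$ and $e^{-\Delta}$ acting on $p$. They commute with derivatives, so that
\begin{equation}
\vev{\frac{(y^2)^k}{(x^2)^l}}=P_kW_l\,,\qquad
\vev{x\cdot y\,\frac{(y^2)^{k-1}}{(x^2)^{l+1}}}=-\frac{p\cdot q}{kl}\,P_k'W_l'\,.
\end{equation}
Inserting \eq{Lambda} and \eq{K} in \eq{RK} and using these formulas we obtain
\eq{R}.

\section{The Borel transform $B_U(u)$}

Expanding \eq{PW} with $\Delta t^k=k(k+1)t^{k-1}$, one verifies term by term that
\begin{equation}
P_k=k!\,\Res_{r=0}\,e^{tr}\left(\frac{1+r}{r}\right)^{k+1}dr\,,\qquad
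W_l=\frac1{(l-1)!}\int_0^\infty dv\,e^{-tv}\left(\frac v{1+v}\right)^{l-1},
\end{equation}
the second equality being one of series in $1/t$. A derivative with respect to
$t$ inserts a factor $r$ or $-v$.

Suppose that $\Res\,e^{tr}h(r)\,dr$ is a polynomial of degree $d$, and that a
series has the Borel transform $j(v)=O(v^d)$. Their product then has the Borel
transform $\Res\,h(r)\,j(u+r)\,dr$. Indeed, multiplication by $t^i$ with $i\leq d$
differentiates $j$ a total of $i$ times, without boundary terms. This condition holds for
every product in \eq{abil}. We set
\begin{equation}
v=u+r\,,\qquad z=1+u+r\,,\qquad s=rz\,,\qquad
\omega=\frac{(1+r)\,v}{r\,z}=1+\frac us\,.
\end{equation}
At fixed small $u$ the variable $s$ is a local coordinate at $r=0$, with
$ds=(r+z)\,dr$.

The two terms of $\Omega$ have the transforms
$-\Res\,\omega^{N-1}v(1+r)^2dr/r$ and $\Res\,\omega^{N-1}(1+r)v^2dr/z$. Their sum
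is $-\Res\,\omega^Nds=-Nu$, which means that
\begin{equation}\label{wronski}
\Omega=-\frac N{t^2}\qquad{\rm for}\quad q^2=p^2=t\,.
\end{equation}
Transforming the other four terms of \eq{abil} in the same way, and dividing by
$N$,
\begin{equation}\label{Bres}
B_U=3u+\Res\;\omega^{N-1}\left[\frac{(1+r)^2}{r}
-2\left(1+\frac1N\right)\frac{v(1+r)}{r}+\frac{2v^2}{z}-\frac{rv^2}{z^2}\right]dr\,.
\end{equation}

We now express each part as a residue in $s$. First,
$3u=3u\Res\,\omega^{N-1}ds/s$. Second, the term proportional to $1/N$ may be
integrated by parts,
\begin{equation}
-\frac2N\Res\,\omega^Nz\,dr=\frac1N\Res\,z^2\,d(\omega^N)
=-u\,\Res\,\omega^{N-1}\frac{ds}{r^2}\,.
\end{equation}
Third, substituting $v=z-1$ in the rest of the bracket gives
\begin{equation}
\frac3r-\frac{2z}r+\frac2z+\frac{2r}z-\frac r{z^2}
=(r+z)\left[\frac{1-2u}{s}-\frac1{z^2}\right].
\end{equation}
Adding these, and using $r^2=s-(1+u)r$ and $z^2=s+(1+u)r+(1+u)^2$, we find
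\begin{align}
B_U&=\Res\;\omega^{N-1}\left[(1+u)s-r^2-uz^2\right]\frac{ds}{s^2}\nonumber\\
&=\Res\left(1+\frac us\right)^{N-1}\left[(1-u^2)\,r-u(1+u)^2\right]\frac{ds}{s^2}\,.
\end{align}
The last term in the bracket multiplies only powers $s^{-j}$ with $j\geq2$ and
does not contribute. The solution of $r(1+u+r)=s$ which vanishes at $s=0$ is
$r=\sum_k(-1)^kC_k\,s^{k+1}/(1+u)^{2k+1}$. Therefore
\begin{equation}\label{Bsum}
B_U(u)=(1-u)\sum_{k=0}^{N-1}\binom{N-1}{k}C_k\,\frac{(-u)^k}{(1+u)^{2k}}\,,
\end{equation}
which is \eq{BU}. The other two forms in \eq{f} follow from
$C_k/4^k=(\frac12)_k/(2)_k=\frac2\pi\int_{-1}^1dx\sqrt{1-x^2}\,x^{2k}$.

To derive the recursion \eq{rec}, let $x=-u$, $\theta=x\,d/dx$ and
$\varphi_k=x^k/(1-x)^{2k}$. Direct differentiation shows that the functions
$E_k=(1-x)\varphi_k$ satisfy
\begin{align}
(2\theta-1)E_k&=(2k-1)(1+x)\,\varphi_k\,,\label{E1}\\
{\cal L}E_k&=(1+x)\left[k(k+1)\,\varphi_{k-1}-2(2k-1)(N-1-k)\,\varphi_k\right],
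\label{E2}
\end{align}
where ${\cal L}=x^{-1}\theta(\theta+1)-2N(2\theta-1)-x(\theta-1)(\theta-2)$. Put
$E=\sum_kh_kE_k$ with $h_k=\binom{N-1}{k}C_k/(2k-1)$. By \eq{Bsum} and \eq{E1}, the
coefficient of $x^n$ in $E$ is $c_n^U/[(2n-1)\,n!]$. Since
$(k+1)(k+2)h_{k+1}=2(2k-1)(N-1-k)h_k$, the sum of the terms \eq{E2} telescopes and
${\cal L}E=0$. The coefficient of $x^n$ in this equation is \eq{rec}.

\section{Quark-gluon vertex $\Gamma^\mu(p)$}

We write the color trace of $G$ as $g=g_\nu\bar\sigma_\nu$, so that
$\vev g=Na\,\bar p$, and define $J_{\mu\nu}=\vev{g_\mu g_\nu}/N$. Multiply \eq{Vdef}
by $T^a$ and take the color trace, using
$T^a_{ij}T^a_{kl}=\frac12(\delta_{il}\delta_{jk}-\delta_{ij}\delta_{kl}/N)$. Since
$G\sigma_\mu G=-\partial_\mu G$ and
$g\sigma_\mu g=2g_\mu\,g-g_\nu g_\nu\,\bar\sigma_\mu$, this gives
\begin{equation}\label{VJ}
(N^2-1)\,V_\mu=N\left(2J_{\mu\nu}-\delta_{\mu\nu}J_{\rho\rho}\right)\bar\sigma_\nu
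+\partial_\mu(a\,\bar p)\,.
\end{equation}
The symmetric tensor $J_{\mu\nu}$ has two invariant components. We determine them
first for $U(N)$.

The trace follows from a gaussian integration by parts,
\begin{equation}
2N(1-ta_U)=\vev{\tr QG}=-\halft\vev{\tr\sigma_\mu g\sigma_\mu g}=2NJ^U_{\rho\rho}\,.
\end{equation}
For the transverse component we take $q^2=p^2=t$ in \eq{R}. Using $R(p,p)=1$ and
\eq{wronski},
\begin{equation}\label{Rsphere}
R(p,q)=1+2(p\cdot q-t)\,\Omega=1+\frac{N(q-p)^2}{t^2}\,.
\end{equation}
On the other hand $R=\vev{e^{L(q)-L(p)}}$, where $L(p)=\log\det(\hat p+Q)$ and
$\partial_\mu L=2g_\mu$. For $q^2=p^2$ the average of $L(q)-L(p)$ vanishes by
rotation invariance. With $k=q-p$ we thus have
$R=1+2Nk_\mu k_\nu J^U_{\mu\nu}+O(k^3)$. As $k\to0$ its direction becomes
transverse to $p$, and comparison with \eq{Rsphere} shows that the transverse
component of $J^U$ is exactly $1/2t^2$. Hence
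\begin{equation}
J^U_{\mu\nu}=p_\mu p_\nu\left(\frac1t-a_U\right)+\frac{h_{\mu\nu}}{t^2}\,,\qquad
h_{\mu\nu}=\frac{\delta_{\mu\nu}}2-\frac{2p_\mu p_\nu}{t}\,.
\end{equation}

We pass to $SU(N)$ by means of \eq{heat}. The identities needed are
\begin{gather}
\Delta\frac{p_\mu p_\nu}t=\frac{h_{\mu\nu}}t\,,\qquad
\Delta\frac{h_{\mu\nu}}t=-\frac{2h_{\mu\nu}}{t^2}\,,\qquad
\Delta\frac{h_{\mu\nu}}{t^2}=0\,,\nonumber\\
e^{-\Delta/N}\left[p_\mu p_\nu a_U\right]
=\left(p_\mu-\frac{\partial_\mu}{2N}\right)p_\nu a\,.
\end{gather}
They give
\begin{equation}
NJ_{\mu\nu}=Np_\mu p_\nu\left(\frac1t-a\right)+\frac{\delta_{\mu\nu}}2\,a
+p_\mu p_\nu\,a'+h_{\mu\nu}\left(\frac{c_1}{t^2}-\frac1t\right).
\end{equation}
Substituting in \eq{VJ},
\begin{equation}
V_\mu=\frac{1-ta}{c_1}\left(\frac{2p_\mu\bar p}{t}-\bar\sigma_\mu\right)
+\frac{ta'+1/t-c_1/t^2}{N^2-1}\left(\frac{4p_\mu\bar p}{t}-\bar\sigma_\mu\right).
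\end{equation}
Amputating the external lines with $\vev G^{-1}=\hat p/(ta)$, and using
$\hat p\,\bar\sigma_\mu\hat p=2p_\mu\hat p-t\sigma_\mu$, we arrive at \eq{vertex}.

\section{Analyticity of the euclidean average $a_E(t)$}

In this appendix brackets denote the normalized integral in \eq{aE}. We set
$n=2N$ and $M=\hat p+Q$. The determinant of $M$ is a non-zero polynomial in $A$,
so $M$ is invertible almost everywhere. We shall condition on the value of $Mv$
for a fixed vector $v$, as is done in Kac-Rice treatments of non-hermitian
matrices \cite{fyodorov}. Constants may depend on $N$.

We first show that the gaussian vector $Qv$ is non-degenerate. Let
$v,w\in\mathbb C^n$ be unit vectors, made of the color vectors $v_a,w_a$
($a=1,2$). For $U(N)$,
\begin{equation}
\vev{|w^\dagger Qv|^2}=1\,,\qquad
\vev{(w^\dagger Qv)^2}=-2\det\left(w_a^\dagger v_b\right).
\end{equation}
The modulus of this determinant is at most the geometric mean of the Gram
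determinants of the $v_a$ and of the $w_a$. Each of these is at most $1/4$, since
the Gram matrices have unit trace. The variance of $\re w^\dagger Qv$ is
therefore at least $1/4$. The trace part of $A_\mu$ contributes
$\frac1{2N}\sum_\mu(\re w^\dagger\sigma_\mu v)^2$ to it. This is at most $1/2N$,
because $\hat e$ is unitary for any real unit four-vector $e$. Hence for $SU(N)$
\begin{equation}\label{variance}
\vev{(\re w^\dagger Qv)^2}\geq\frac14-\frac1{2N}\,,
\end{equation}
which is positive for $N\geq3$. Thus $Qv$ has a gaussian density $\gamma_v$ on
$\mathbb R^{2n}$, whose covariance is continuous in $v$ and uniformly invertible.

Let $de$ and $dv$ denote the normalized measure on the unit sphere of
$\mathbb C^n$. The change of variables $e=Mv/|Mv|$ has the jacobian
$|\det M|^2/|Mv|^{2n}$. Since $\int de\,ee^\dagger=1/n$,
\begin{equation}\label{sphere}
M^{-1}=n\int dv\,|\det M|^2\,\frac{v\,(Mv)^\dagger}{|Mv|^{2n+2}}\,,\qquad
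\int de\,|M^{-1}e|^{3/2}=\int dv\,\frac{|\det M|^2}{|Mv|^{2n+3/2}}\,.
\end{equation}

For given $Mv=\xi$, the field $A$ is the sum of a linear function of
$\xi-\hat pv$ and a gaussian field which is independent of $\xi$. The conditional
average $\Phi_v(\xi,p)$ of $|\det M|^2$ is therefore a polynomial in the real
components of $\xi$ and $p$, with coefficients continuous in $v$. Because
$|\det M|\leq|\xi|\,\|M\|^{n-1}$, each of its monomials is at least quadratic in
$\xi$.

Consider the average of the second identity in \eq{sphere}. The region $|\xi|<1$
contributes an integral of $\gamma_v\Phi_v/|\xi|^{2n+3/2}$ over $2n$ dimensions,
which converges since $\Phi_v=O(|\xi|^2)$. The region $|\xi|\geq1$ contributes at
most $\vev{|\det M|^2}$. Both bounds are polynomial in $|p|$. As the left-hand
side is at least a constant times $\|M^{-1}\|^{3/2}$, we obtain for real $p$
\begin{equation}\label{moment}
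\vev{\|M^{-1}\|^{3/2}}\leq C\,(1+t)^{C}.
\end{equation}
In particular \eq{aE} converges absolutely.

The average of the first identity in \eq{sphere} is
\begin{equation}
\vev{M^{-1}}=n\int dv\int d^{2n}\xi\;\gamma_v(\xi-\hat pv)\,\Phi_v(\xi,p)\,
\frac{v\,\xi^\dagger}{|\xi|^{2n+2}}\,.
\end{equation}
The integrand depends on the four real variables $p_\mu$ through a polynomial
times the exponential of a quadratic polynomial. It thus extends to an entire
function of $p\in\mathbb C^4$. Uniformly for $p$ in compact sets, it is
$O(|\xi|^{1-2n})$ at the origin and decreases like a gaussian at infinity. Hence
the integral is entire in $p$. For $p=(\vec0,\sqrt t\,)$ it equals
$\sqrt t\,a_E(t)$ and is odd in $\sqrt t$, so that $a_E$ is entire in $t$.

Finally we prove \eq{expsmall}. For this choice of $p$ we have $M=\sqrt t+Q$ and
\begin{equation}
M^{-1}=\sum_{j=0}^{2m-1}\frac{(-Q)^j}{t^{(j+1)/2}}+\frac{Q^{2m}}{t^m}\,M^{-1}.
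\end{equation}
The average of the sum gives the first $m$ terms of the series \eq{adef}. The
gaussian moments satisfy $\vev{\|Q\|^{6m}}^{1/3}\leq(Cm)^m$. By H\"older's
inequality and \eq{moment}, the remainder is thus bounded by
$C(1+t)^C(Cm/t)^m$ for $t\geq1$. For $m\geq2$ the remainder of the Borel sum
obeys a bound of the same form, as is seen by expanding the denominator in
\eq{spectral}. Choosing $m$ to be the integer part of $t/(eC)$ gives
\eq{expsmall} at large $t$, and continuity gives it for all $t\geq1$.

\end{document}
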